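\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\title{The Universal Theory of the Class of Free Partially Commutative Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\G{\Gamma}
\def\D{\Delta}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pc}{\operatorname{pc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\setminus}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Each finitely generated free partially commutative group (right-angled Artin
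group) is known to have a decidable universal theory. We prove that the
universal theory of the class of all these groups is undecidable: no algorithm
determines whether an element of a finitely presented group survives in some
partially commutative group. The proof encodes a register machine by means of
parabolic subgroups and centralisers. We also show that a homomorphism from a
finitely presented group to a partially commutative group of dimension $d$
factors through one of dimension at most $d$ and computably bounded rank.
Hence, for every $d$, the universal theory of the groups of dimension at most
$d$ is decidable.
\end{abstract}

\tableofcontents

\section{Preliminaries}

This section fixes notation, describes the question to be answered and collects
the facts we shall need, several of which come from \cite{DKR}.

Throughout, $\G$ is a finite simple graph with vertex set $X$. The
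\emph{(free) partially commutative group} $G=G(\G)$ is generated by $X$, subject
to the relations that adjacent vertices commute. Its \emph{rank} is $|X|$, its
\emph{dimension} is the largest size of a clique in $\G$, and its
\emph{centraliser dimension} is the greatest length of a strictly descending
chain of centralisers. The complement of $\G$ is the \emph{non-commutation
graph} $\D$. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. The groups
\[
L_n=\la x_0,\dots,x_{n-1}\mid [x_i,x_j]=1 \text{ for } |i-j|\ge 2\ra,
\]
for which $\D$ is a path, will play a special part. We denote their union by
$L_\infty$.

The \emph{universal theory} of a class of groups consists of the universal
sentences, without constants, that hold in every member of the class. A
\emph{quasi-identity} is a sentence
\[
\forall \bar x\ \big(r_1(\bar x)=\dots=r_m(\bar x)=1\ \rightarrow\ w(\bar x)=1\big).
\]
It holds in a group $G$ exactly when every homomorphism
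$\la \bar x\mid r_1,\dots,r_m\ra\to G$ kills $w$.

Makanin \cite{Mak} proved that the universal theory of a free group is
decidable. The same then holds for the class of all free groups, since those
of finite rank embed in $F_2$. Diekert and Muscholl \cite{DM} gave an algorithm
which takes a finite graph $\G$ and a finite system of equations and
inequations over $G(\G)$, and decides whether the system has a solution. The
solution sets are described in \cite{CK2}, and the universal theories of
individual partially commutative groups are compared in \cite{C}. In all of
this work the graph is given. Here we ask whether a system has a solution in
\emph{some} partially commutative group.

Theorem \ref{thm:main} shows that this problem is undecidable. It is the
analogue of the theorems of Slobodskoi \cite{Sl} on finite groups and of
Kharlampovich \cite{Kh} on finite nilpotent groups; see also \cite{O,BW}. Those
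theorems rest on solutions in finite groups, which are of no use in the present
torsion-free setting, and our construction is different. Theorem \ref{thm:dec}
shows that the problem becomes decidable once the dimension is bounded, even
though no single partially commutative group of dimension two contains all the
others \cite{KK}.

For $Y\subseteq X$ let $G(Y)=\la Y\ra$, and let $\lk Y$ be the set of vertices
outside $Y$ which are adjacent to every vertex of $Y$. Conjugates of the
subgroups $G(Y)$ are called \emph{parabolic}. The set of generators occurring in
a shortest word for $u$ is denoted by $\alpha(u)$, and $u$ is \emph{cyclically
minimal} if it has no shorter conjugate. We use the following facts.

\begin{enumerate}[(F1)]
\item $G(Y)$ is the partially commutative group of the full subgraph on $Y$,
and killing $X\bs Y$ defines a retraction $\rho_Y$ of $G$ onto $G(Y)$. If
$G(Z)^h\le G(Y)$ then $Z\subseteq Y$, as one sees by abelianising, and
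$G(Z)^h=G(Z)^{\rho_Y(h)}$.
\item Any intersection of parabolic subgroups is parabolic
\cite[Proposition 2.8]{DKR}.
\item The normaliser of $G(Y)$ is $G(Y)\times G(\lk Y)$; see
\cite[Corollary 2.5]{DKR} or \cite{AM}.
\item Roots in $G$ are unique \cite{DK}. Parabolic subgroups are retracts, so
if a parabolic subgroup contains $g^m$, with $m\ne0$, then it contains $g$.
\item Let $u$ be cyclically minimal. Then $\alpha(u)\subseteq\alpha(u^g)$ for
all $g$. Let $Y_1,\dots,Y_k$ be the components of the full subgraph of $\D$ on
$\alpha(u)$. Then $u=r_1^{m_1}\cdots r_k^{m_k}$, where $m_i\ge1$,
$\alpha(r_i)=Y_i$ and $r_i$ is cyclically minimal and not a proper power, and
\[
C(u)=\la r_1\ra\times\dots\times\la r_k\ra\times G(\lk\alpha(u)).
\]
See \cite{Ser,DK} and \cite[Section 1]{DKR}.
\item A word represents $1$ in $G$ if and only if its letters can be matched in
pairs $x,x^{-1}$ so that any two interlacing pairs involve distinct commuting
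generators. This restates the solution of the word problem by cancellation and
commutation.
\end{enumerate}

For $v\in X$, the group $G$ is an HNN-extension of $G(X\bs\{v\})$ whose stable
letter $v$ centralises $G(\lk v)$. Let $T_v$ be the Bass--Serre tree. The action
on $T_v$ has no inversions, and its vertex and edge stabilisers are the
conjugates of $G(X\bs\{v\})$ and of $G(\lk v)$. We recall some standard
properties of such actions; see \cite[I.6]{Serre}. Commuting elliptic elements
have a common fixed vertex. A group generated by $g_1,\dots,g_m$ fixes a vertex
if all the $g_i$ and all the $g_ig_j$ are elliptic. A finitely generated group
that fixes no vertex has a least invariant subtree. Finally, for any vertex $o$,
an element $g$ is hyperbolic if and only if $d(o,g^2o)>d(o,go)$.

\section{Parabolic Closures}

\subsection{Supports and Orthogonality}

By (F2), each subset $S$ of $G$ lies in a least parabolic subgroup $\pc(S)$. If
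$\pc(S)=G(Y)^g$ then $Y$ is determined by $S$, and we call it the
\emph{support} $\supp(S)$. These notions are studied for graph products in
\cite{AM}. Supports increase with $S$ and are unchanged by conjugation. By
(F4), non-zero powers of an element have the same support. By (F1) and (F5), if
$u$ is cyclically minimal then $\pc(u)=G(\alpha(u))$.

\begin{lem}\label{lem:supp}
Let $S\subseteq G$, $v\in X$ and $Z\subseteq X$.
\begin{enumerate}[(i)]
\item $v\in\supp(S)$ if and only if $\la S\ra$ fixes no vertex of $T_v$.
\item $\supp(\rho_Z(S))\subseteq\supp(S)\cap Z$.
\item If $\supp(S)\subseteq Z$ then $\rho_Z$ agrees on $\la S\ra$ with an inner
automorphism of $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\pc(S)=G(Y)^g$. This subgroup lies in a conjugate of $G(X\bs\{v\})$ if and
only if $v\notin Y$, which gives (i). For (ii) and (iii) note that
$\rho_Z(h^g)=\rho_Z(h)^{\rho_Z(g)}$ for $h\in G(Y)$.
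\end{proof}

For $P=G(Y)^g$ put $P^\circ=G(\lk Y)^g$. By (F3) this does not depend on the
choice of $g$. We have $P\le P^{\circ\circ}$, and (F1) shows that $P_1\le P_2$
implies $P_2^\circ\le P_1^\circ$.

\begin{defn}
Subsets $S$ and $S'$ of $G$ are \emph{orthogonal}, written $S\perp S'$, if
$S'\subseteq\pc(S)^\circ$.
\end{defn}

\begin{lem}\label{lem:orth}
Orthogonality is symmetric and has the following properties.
\begin{enumerate}[(i)]
\item If $s\perp s'$ for all $s\in S$ and $s'\in S'$, then
$\la S\ra\perp\la S'\ra$.
\item If $S\perp S'$ then $[S,S']=1$ and $\supp(S')\subseteq\lk\supp(S)$.
\item If $z$ commutes with $a$ and with $b$, then $z\perp[a,b]$.
\item If $x\perp z$ then $x,z\in\pc(xz)$ and $\supp(xz)=\supp(x)\cup\supp(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\pc(S')\le\pc(S)^\circ$ then
$\pc(S)\le\pc(S)^{\circ\circ}\le\pc(S')^\circ$, which proves symmetry. In (i),
each $s$ is orthogonal to $S'$, so $S\subseteq\pc(S')^\circ$. Statement (ii) is
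immediate. By (F5), $C(z)$ is the direct product of an abelian group and
$\pc(z)^\circ$, and (iii) follows. For (iv) we may conjugate so that $x$ and $z$
are cyclically minimal elements of $G(Y)$ and $G(\lk Y)$ respectively. Then $xz$
is cyclically minimal and $\alpha(xz)=\alpha(x)\cup\alpha(z)$.
\end{proof}

The next lemma defines the quantities that will serve as counters.

\begin{lem}\label{lem:chi}
Let $u\in G$ and $v\in\supp(u)$. There is a homomorphism
$\chi_v^u:C(u)\to\QQ$ such that, for all integers $a$ and $b\neq0$,
\begin{equation}\label{eq:chi}
\chi_v^u(z)=a/b\quad\Longleftrightarrow\quad v\notin\supp(z^bu^{-a}).
\end{equation}
In particular $\chi_v^u(u)=1$. Moreover the following hold.
\begin{enumerate}[(i)]
\item If $v'\in\supp(u)$ does not commute with $v$, then $\chi_{v'}^u=\chi_v^u$.
\item If $\rho=\rho_Z$ and $v\in\supp(\rho(u))$, then
$\chi_v^{\rho(u)}(\rho(z))=\chi_v^u(z)$ for all $z\in C(u)$.
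\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $u$ is as in (F5), with $v\in Y_1$. If $z\in C(u)$ has
component $r_1^{f}$ in $\la r_1\ra$, put $\chi_v^u(z)=f/m_1$. By Lemma
\ref{lem:orth}(iv), $v\in\supp(z)$ if and only if $f\ne0$. This gives
\eqref{eq:chi}. In (i) we have $v'\in Y_1$. Statement (ii) follows from
\eqref{eq:chi} and Lemma \ref{lem:supp}(ii).
\end{proof}

\subsection{Two Lemmas on Parabolic Subgroups}

The first lemma allows us to force elements into the parabolic closure of a
single element. It is in the spirit of the theorem of Crisp and Wiest \cite{CW}
on the equation $a^2b^2=c^2$.

\begin{lem}\label{lem:two}
Let $P$ be a parabolic subgroup and let $x$ and $y$ be conjugate elements of
$G$. If $xy\in P$ then $x,y\in P$.
\end{lem}
\begin{proof}
We use induction on $|X|$. Since $G(Y)=\bigcap_{v\notin Y}G(X\bs\{v\})$, we may
assume that $P$ is the stabiliser of a vertex $o$ of some $T_v$. Put $p=xy$.

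Suppose first that $x$ and $y$ are elliptic. As $p$ is elliptic too, the three
elements have a common fixed vertex. Assume that $xo\neq o$. Let $o'$ be the
vertex of $\Fix(x)$ nearest to $o$, and let $f$ be the last edge of $[o,o']$.
Then $x$ does not fix $f$. The element $p$ fixes $o$ and a vertex of $\Fix(x)$,
so it fixes $o'$ and $f$. The stabiliser of $o'$ is a partially commutative
group of smaller rank which contains $x$ and $y$. It is a retract of $G$, so $x$
and $y$ are conjugate in it, and the stabiliser of $f$ is one of its parabolic
subgroups. By induction $x$ fixes $f$, a contradiction. Hence $x,y\in P$.

Suppose now that $x$ and $y$ are hyperbolic, of translation length $\ell$. We
have $yo=x^{-1}o$. The middle segment of length $\ell$ of $[o,yo]$ therefore lies
on the axes of both $y$ and $x^{-1}$, which translate it in the same direction.
Parametrise these axes by $\gamma$ and $\gamma'$ so that
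\[
y\gamma(t)=\gamma(t+\ell),\qquad x^{-1}\gamma'(t)=\gamma'(t+\ell),\qquad
\gamma=\gamma'\text{ on }[0,\ell],
\]
with $\gamma(0)$ a vertex. Write $y=bxb^{-1}$. Then $b\gamma'(t)=\gamma(k-t)$ for
some integer $k$. Multiplying $b$ on the left by a power of $y$, we may assume
that $0<k\le\ell$. Now $b$ reverses the segment $\gamma([0,k])$. Thus $b^2$ fixes
each edge of this segment, and by (F4) so does $b$. This contradiction shows
that the hyperbolic case does not occur.
\end{proof}

The second lemma is a variant of the theorem of \cite{CK1} that non-abelian
directly indecomposable partially commutative groups are domains.

\begin{lem}\label{lem:mix}
Suppose that $\D$ is connected and $\supp(u)=X$. If $x$ and $z$ are non-trivial
and $\supp(z)\ne X$, then $[x^{u^N},z]\ne1$ for some $N\in\ZZ$.
\end{lem}
\begin{proof}
As $\D$ is connected, (F3) shows that the normaliser of a proper non-trivial
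parabolic subgroup is a proper parabolic subgroup. Let $P$ be the normaliser of
$\pc(z)$; it contains $C(z)$. If the lemma fails then $x$ lies in
$\bigcap_N P^{u^N}$. By (F2) this is a proper non-trivial parabolic subgroup,
and it is normalised by $u$. Hence $u$ lies in a proper parabolic subgroup,
contrary to hypothesis.
\end{proof}

\subsection{Orthogonal Families}

Let $\Sigma$ be a finite connected graph with vertex set $Q$ and path metric
$d$, and let $B(c,r)\subseteq Q$ be the closed ball of radius $r$ about $c$.

\begin{defn}
A family $(y_q)_{q\in Q}$ of elements of $G$ is \emph{orthogonal} if
$y_p\perp y_q$ whenever $d(p,q)\ge2$. For $R\subseteq Q$ put
$y_R=\{y_q:q\in R\}$. A generator $v\in X$ is \emph{located at} $c\in Q$ if
$v\in\supp(y_{B(c,1)})$.
\end{defn}

\begin{lem}\label{lem:loc}
Let $(y_q)$ be an orthogonal family.
\begin{enumerate}[(i)]
\item Every $v\in\supp(y_Q)$ is located at some vertex.
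\item Let $v\in\supp(y_R)$ and $v'\in\supp(y_{R'})$. If $v=v'$ or $[v,v']\neq1$,
then $d(R,R')\le1$.
\end{enumerate}
\end{lem}
\begin{proof}
If $v$ is located nowhere, then $y_p$ and $y_py_q$ are elliptic in $T_v$ whenever
$d(p,q)\le1$. The other products $y_py_q$ are products of commuting elliptic
elements. So $\la y_Q\ra$ fixes a vertex, and (i) follows. Statement (ii)
follows from Lemma \ref{lem:orth}(i) and (ii).
\end{proof}

A \emph{layer} is a word $\prod_{q\in I}y_q^{\pm1}$, where no two vertices of $I$
are adjacent. If $W$ is a word in the $y_q$ and $R\subseteq Q$, then $W_R$
denotes the word obtained by deleting all $y_q^{\pm1}$ with $q\notin R$.

\begin{lem}\label{lem:cone}
Let $(y_q)$ be an orthogonal family, let $W$ be a product of $k$ layers and let
$v$ be located at $c$. If $B(c,2k+1)\subseteq R$, then $v\in\supp(W)$ if and
only if $v\in\supp(W_R)$.
\end{lem}
\begin{proof}
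For $i\ge1$ the group $H_i=\la y_{B(c,i)}\ra$ fixes no vertex of $T_v$. Let
$T^i$ be its least invariant subtree, so that $T^i\subseteq T^{i+1}$. If
$q\notin B(c,i+1)$ then $y_q\perp H_i$. Hence $y_q$ is elliptic and commutes with
$H_i$, so it fixes $T^i$ pointwise. The factors of a layer $L$ commute, so for
$1\le i\le 2k$ and $o\in T^i$ we have
\[
Lo=L_Ro=L_{B(c,i+1)}o\in T^{i+1}.
\]
Taking a vertex $o$ of $T^1$ we obtain $Wo=W_Ro$ and $W^2o=W_R^2o$. Thus $W$ is
hyperbolic if and only if $W_R$ is.
\end{proof}

\section{Undecidability of the Universal Theory}

We now come to the main theorem.

\begin{thm}\label{thm:main}
There are a computable sequence $\Phi_1,\Phi_2,\dots$ of quasi-identities, in a
fixed finite set of variables, and a non-recursive set $K$ of positive integers
with the following properties.
\begin{enumerate}[(i)]
\item If $k\notin K$ then $\Phi_k$ holds in every partially commutative group.
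\item If $k\in K$ then $\Phi_k$ fails in $L_n$ for all sufficiently large $n$.
\end{enumerate}
In particular, the universal theory of the class of partially commutative groups
is undecidable.
\end{thm}

A computation will be represented by a path in the non-commutation graph. The
equations of $\Phi_k$ attach a state and two counters to the vertices of such a
path, and force consecutive vertices to obey the rules of a machine. The
conclusion of $\Phi_k$ fails only if some path leads from the initial state to
the final one.

\subsection{Counter Graphs}

\begin{defn}
A \emph{counter graph} is a finite connected bipartite simple graph $\Sigma$,
whose two classes of vertices are called \emph{even} and \emph{odd}, together
with
\begin{enumerate}[(a)]
\item distinct vertices $s$ and $e$ of degree one;
\item disjoint sets $M_1$ and $M_2$ of \emph{marked} edges;
\item a set of \emph{test} vertices of degree two, each test vertex $t$ carrying
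an index $j(t)\in\{1,2\}$ and an integer $m(t)$.
\end{enumerate}
We require that $\Sigma$ has girth greater than $100$, and that the marked
edges, the test vertices and the vertices of degree other than two are pairwise
at distance greater than $100$.

A \emph{run} of length $T$ is a walk $s=c_0,c_1,\dots,c_T=e$ together with
vectors $\nu_i=(\nu_i^1,\nu_i^2)\in\QQ^2$ satisfying two conditions.
\begin{enumerate}[(R1)]
\item The coordinate $\nu^j$ increases by $1$ when an edge of $M_j$ is crossed
towards its even end, decreases by $1$ when it is crossed towards its odd end,
and is unchanged along all other edges.
\item If $c_i$ is a test vertex $t$ then $\nu_i^{j(t)}=m(t)$.
\end{enumerate}
The run is \emph{integral} if all $\nu_i$ lie in $\ZZ^2$.
\end{defn}

If $c_{i-1}=c_{i+1}$ in a run then $\nu_{i-1}=\nu_{i+1}$, and these two steps can
be deleted. So every run can be shortened to a run without backtracking.

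The encoding in the next proposition is a standard one, going back to Minsky
\cite{Mi} and Conway \cite{Con}. Connectivity problems defined by arithmetic
progressions are also used in \cite{Ka}, to show that the membership problem is
undecidable in certain fixed partially commutative groups.

\begin{prop}\label{prop:machine}
There are a non-recursive set $K$ and counter graphs $\Sigma_k$, $k\ge1$, which
are identical except that $m(t_0)=k$ at one test vertex $t_0$, such that
$\Sigma_k$ has an integral run if $k\in K$ and has no run if $k\notin K$.
\end{prop}
\begin{proof}
By \cite[Section 14.1]{Mi} there is a machine with two registers for which
halting on inputs $(a,0)$ is undecidable. Each instruction either adds $1$ to a
register, or subtracts $1$ from a register if it is positive and branches if it
is zero. Let $S$ be the set of states, $p_0$ the initial state and $p_*$ the
halting state. Encode the register contents $(a,b)$ by $2^a3^b$. The machine
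then becomes a map $f:(S\bs\{p_*\})\times\ZZ\to S\times\ZZ$ given by finitely
many rules
\[
(p,\lambda r+\mu)\longmapsto(p',\lambda'r+\mu')\qquad(r\in\ZZ),
\]
exactly one of which applies to each pair. For example, the instructions on the
first register give $(p,r)\mapsto(p',2r)$, or else $(p,2r)\mapsto(p',r)$ together
with $(p,2r+1)\mapsto(p'',2r+1)$. Call a pair \emph{terminating} if its forward
orbit reaches the state $p_*$. The set $K$ of those $k\ge1$ for which $(p_0,k)$
is terminating is not recursive.

We first build an auxiliary graph whose vertex set contains $S$. Each edge
carries either a test, which must be satisfied when the edge is crossed, or a
vector, which is added to $\nu$ when the edge is crossed forwards and subtracted
when it is crossed backwards. Join a new vertex $s$ to $p_0$ by a path of two
edges, with the tests $\nu^1=k$ and $\nu^2=0$ in this order. Join $p_*$ to a new
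vertex $e$ by an edge with the test $\nu^2=0$. For each rule add a path
\[
p\xrightarrow{\nu^2=0}\xi_0\xrightarrow{(-\mu,0)}\xi
\xrightarrow{\nu^1=0}\eta\xrightarrow{(\mu',0)}\eta_0\xrightarrow{\nu^2=0}p',
\]
with a loop $(-\lambda,1)$ at $\xi$ and a loop $(\lambda',-1)$ at $\eta$.

Starting from $p$ with $\nu=(\lambda r+\mu,0)$ and going $r$ times round each
loop, we reach $p'$ with $\nu=(\lambda'r+\mu',0)$. So if $k\in K$ there is an
admissible walk from $s$ to $e$ with integral vectors.

Conversely, consider an admissible walk from $s$ to $e$. It first reaches $p_0$
with $\nu=(k,0)$, so all its vectors are integral. From then on we attach a pair
to each stage of the walk. At $p\in S$ the pair is $(p,\nu^1)$, and on the
initial path it is $(p_0,\nu^1)$. At $\xi_0,\xi,\eta,\eta_0$ it is, respectively,
\[
(p,\nu^1+\lambda\nu^2),\quad(p,\nu^1+\lambda\nu^2+\mu),\quad
(p',\nu^1+\lambda'\nu^2+\mu'),\quad(p',\nu^1+\lambda'\nu^2).
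\]
The pair changes only across an edge $\xi\eta$, and there one of the two pairs is
the image of the other under $f$. A pair is terminating if and only if its image
is. As the walk reaches $p_*$, we conclude that $k\in K$.

Finally, keep only the component containing $s$ and replace each edge by a long
path of even length. A test is represented by a test vertex in the middle of the
path. A vector $(u_1,u_2)$ is represented by $|u_j|$ widely spaced edges of $M_j$,
for $j=1,2$, whose positions have the parity required by the sign of $u_j$. This
gives $\Sigma_k$. Its runs without backtracking project to admissible walks in
the auxiliary graph, and every admissible walk lifts to a run.
\end{proof}

\subsection{The Equations of a Counter Graph}

Let $\Sigma$ be a counter graph with vertex set $Q$. We take unknowns $a_q,b_q$,
for $q\in Q$, and $z_1,z_2,g$, and we write $y_q=[a_q,b_q]$.

Let $U$ be the product of all the $y_q$, with the even vertices first. This is a
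product of two layers. For $j=1,2$ let $V_j$ be the product of all the $y_q$ in
an order in which the odd end of an edge precedes its even end exactly when the
edge belongs to $M_j$. Such an order exists: since marked edges are far apart,
the corresponding orientation of $\Sigma$ has no directed path of length greater
than three. Put
\[
U^*=U\cdot U^{y_sy_e},\qquad u_s=[U,y_s],\qquad u_e=[U,y_e],\qquad
w=[u_s^{\,g},u_e].
\]
The system $E(\Sigma)$ consists of the following equations.
\begin{enumerate}[(E1)]
\item Each of $a_p,b_p$ commutes with each of $a_q,b_q$, whenever $d(p,q)\ge2$.
\item $z_j^{-1}Uz_j=V_j$, for $j=1,2$.
\item $U^{-m(t)}z_{j(t)}$ commutes with $a_q$ and $b_q$, for every test vertex
$t$ and every $q\in B(t,4)$.
\item $[g,U^*]=1$.
\end{enumerate}

Consider elements of $G$ satisfying (E1). By Lemma \ref{lem:orth}(iii) the family
$(y_q)$ is orthogonal. Conjugation by a layer maps $\la y_{B(c,i)}\ra$ into
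$\la y_{B(c,i+1)}\ra$, so
\begin{equation}\label{eq:ends}
u_s\in\la y_{B(s,2)}\ra,\qquad u_e\in\la y_{B(e,2)}\ra,\qquad
[U,y_sy_e]=u_su_e,\qquad u_s\perp u_e.
\end{equation}
By Lemma \ref{lem:two}, $\pc(U^*)$ contains $U$ and $U^{y_sy_e}$, and therefore
contains $u_su_e$. Lemma \ref{lem:orth}(iv) now gives
\begin{equation}\label{eq:closure}
U,\ u_s,\ u_e\in\pc(U^*).
\end{equation}

\subsection{Solutions from Runs}

The conjugating elements below are built from the source-to-sink moves that are
familiar in the study of Coxeter elements; see \cite{EE}.

\begin{prop}\label{prop:complete}
If $\Sigma$ has an integral run of length $T$, then $E(\Sigma)$ has a solution in
$L_{2T+2}$ with $w\ne1$.
\end{prop}
\begin{proof}
As $L_n\le L_{n+1}$, we may assume that the run has no backtracking. It then
visits $s$ and $e$ only once. For $0\le i\le T$ put $\beta_i=[x_{2i},x_{2i+1}]$,
and set
\[
a_q=\prod_{c_i=q}x_{2i},\qquad b_q=\prod_{c_i=q}x_{2i+1}.
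\]
The subgroups $\la x_{2i},x_{2i+1}\ra$ and $\la x_{2i'},x_{2i'+1}\ra$ commute when
$|i-i'|\ge2$. Hence (E1) holds and $y_q=\prod_{c_i=q}\beta_i$.

Let $\varepsilon(i)$ be $0$ or $1$ according as $c_i$ is even or odd. Call
$h:\{0,\dots,T\}\to\ZZ$ a \emph{height function} if $h\equiv\varepsilon\pmod2$
and $|h(i+1)-h(i)|=1$ for all $i<T$. The minimum of two height functions is a
height function. For height functions $h\le h'$ consider the pairs $(i,\tau)$
with
\[
h(i)\le\tau<h'(i),\qquad\tau\equiv\varepsilon(i)\pmod 2.
\]
Let $\Pi(h,h')$ be the product of one factor $\beta_i$ for each such pair, taken
in order of increasing $\tau$. Factors with the same $\tau$ commute. We claim
that
\begin{equation}\label{eq:cocycle}
\Pi(h,h')\,\Pi(h',h'')=\Pi(h,h'')
\end{equation}
when $h\le h'\le h''$. Indeed, if $(i,\tau)$ occurs in the first factor,
$(i',\tau')$ occurs in the second and $|i-i'|\le1$, then
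$\tau\le h'(i)-2<h'(i')\le\tau'$. So the left-hand side can be sorted using only
commutations.

For arbitrary $h,h'$ put $\Pi(h,h')=\Pi(h_0,h)^{-1}\Pi(h_0,h')$, where $h_0$ is
any height function below both. This is independent of $h_0$, and
\eqref{eq:cocycle} now holds without restriction. Clearly
$\Pi(h+2,h'+2)=\Pi(h,h')$. Taking $h_0=\min(h,h')$ shows that $\Pi(h,h')$ is a
word in those $\beta_i$ for which $h(i)\neq h'(i)$.

The product $\Pi(h,h+2)$ contains each $\beta_i$ once, and $\beta_i$ precedes
$\beta_{i\pm1}$ exactly when $h(i)<h(i\pm1)$. By (R1), the formula
$h_j(i)=\varepsilon(i)+2\nu_i^j$ defines a height function, and
\[
U=\Pi(\varepsilon,\varepsilon+2),\qquad V_j=\Pi(h_j,h_j+2).
\]
Put $z_j=\Pi(\varepsilon,h_j)$. Then $Uz_j=\Pi(\varepsilon,h_j+2)=z_jV_j$, which is
(E2).

Let $t$ be a test vertex, and put $j=j(t)$ and $m=m(t)$. The element
$U^{-m}z_j=\Pi(\varepsilon+2m,h_j)$ is a word in those $\beta_i$ for which
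$\nu_i^j\ne m$. The ball $B(t,100)$ is a path containing no marked edge, and each
passage of the run through it visits $t$. So if $c_i\in B(t,4)$ then
$\nu^j_{i-1}=\nu^j_i=\nu^j_{i+1}=m$, and $U^{-m}z_j$ commutes with $x_{2i}$ and
$x_{2i+1}$. This proves (E3).

The retraction onto $\la x_{2i},x_{2i+1}\ra$ maps $U$ to $\beta_i$. By Lemma
\ref{lem:supp}(ii) the support of $U$ is the whole generating set, and by
\eqref{eq:closure} so is the support of $U^*$. By (F5) every non-trivial element
of $C(U)$ also has full support. Since $y_s=\beta_0$ and $y_e=\beta_T$ do not, we
have $u_s\ne1$ and $u_e\neq1$. As $u_e\perp u_s$, the support of $u_e$ is proper.
Lemma \ref{lem:mix}, applied to $(U^*)^2$, provides $N$ such that
$g=(U^*)^{2N}$ gives $w\ne1$. This choice satisfies (E4).
\end{proof}

\subsection{Runs from Solutions}

Fix a solution of $E(\Sigma)$ in an arbitrary partially commutative group
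$G=G(\G)$. We first extract counters from $z_1$ and $z_2$. Say that a generator
$v$ is \emph{near} $c\in Q$ if $v\in\supp(U)$ and $v$ is located at a vertex of
$B(c,3)$.

\begin{lem}\label{lem:counter}
There are vectors $\nu(v,c)\in\QQ^2$, defined whenever $v$ is near $c$, with the
following properties.
\begin{enumerate}[(i)]
\item If $v$ is near adjacent vertices $c$ and $c'$, then the step from $\nu(v,c)$
to $\nu(v,c')$ obeys (R1).
\item If $v$ is near a test vertex $t$, then $\nu^{j(t)}(v,t)=m(t)$.
\item If $v$ and $v'$ are near $c$ and $[v,v']\ne1$, then $\nu(v,c)=\nu(v',c)$.
\end{enumerate}
\end{lem}
\begin{proof}
A \emph{window} for $c$ is a connected set $R$ with
$B(c,9)\subseteq R\subseteq B(c,11)$. It spans a tree containing at most one
marked edge. Let $\pi_R$ be the retraction of $G$ which kills the generators in
$\bigcup_{q\notin R}\supp(y_q)$ and fixes the others. Then $\pi_R(y_q)=1$ for
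$q\notin R$.

We claim that if $v$ is near $c$ then $v\in\supp(\pi_R(U))$. Let $v$ be located at
$c'\in B(c,3)$ and put $B=B(c',5)$. Every $q\notin R$ has distance at least $2$
from $B$, so $\pi_R$ kills no generator in $\supp(y_B)$. By Lemma
\ref{lem:supp}(iii), $\pi_R$ preserves the support of every subset of
$\la y_B\ra$. The images of the $a_q$ and $b_q$ satisfy (E1), so
$(\pi_R(y_q))$ is an orthogonal family, and $v$ is located at $c'$ for this family
too. Applying Lemma \ref{lem:cone} to both families we obtain, in turn,
\[
v\in\supp(U_B),\qquad v\in\supp(\pi_R(U_B)),\qquad v\in\supp(\pi_R(U)),
\]
as claimed.

Fix $j\in\{1,2\}$. We define a word $D=D(c,R)$. If $R$ spans no edge of $M_j$, then
$(V_j)_R=U_R$ in $G$ and we put $D=1$. Otherwise this edge divides $R$ into a part
$R_0$ containing its even end and a part $R_1$ containing its odd end. By (E1),
\[
U_R=U_{R_0}U_{R_1},\qquad (V_j)_R=U_{R_1}U_{R_0}.
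\]
We put $D=U_{R_1}^{-1}$ if $c\in R_0$, and $D=U_{R_0}$ if $c\in R_1$. In every case
$D^{-1}U_RD=(V_j)_R$. By (E2), the element
\[
\zeta(c,R)=\pi_R(z_jD^{-1})
\]
commutes with $\pi_R(U)$. For $v$ near $c$ we may therefore define
\begin{equation}\label{eq:nu}
\nu^j(v,c)=\chi_v^{\pi_R(U)}\big(\zeta(c,R)\big).
\end{equation}

This number does not depend on the window. To see this let $R'=B(c,9)$, so that
$\pi_{R'}\pi_R=\pi_{R'}$. The word $D(c,R)$ involves just the vertices of $R$
separated from $c$ by an edge of $M_j$. Deleting from it the vertices outside $R'$
leaves $D(c,R')$. Hence $\pi_{R'}(\zeta(c,R))=\zeta(c,R')$, and Lemma
\ref{lem:chi}(ii) applies.

For (i) use $R=B(c,10)$, which is a window for both $c$ and $c'$. If the edge
$cc'$ is not in $M_j$ then $\zeta(c,R)=\zeta(c',R)$. If it is in $M_j$ and $c$ is
its even end, then $U_{R_0}^{-1}=U_{R_1}U_R^{-1}$ gives
$\zeta(c',R)=\zeta(c,R)\pi_R(U)^{-1}$. Thus $\nu^j(v,c)=\nu^j(v,c')+1$, as required.

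For (ii) let $j=j(t)$ and $m=m(t)$. By (E3) and Lemma \ref{lem:orth}, the element
$U^{-m}z_j$ is orthogonal to $y_{B(t,4)}$, whose support contains $v$. So $v$ lies
neither in the support of $U^{-m}z_j$ nor in that of its image under $\pi_R$. Here
$D=1$, and \eqref{eq:chi} gives $\nu^j(v,t)=m$.

Statement (iii) follows from the claim and Lemma \ref{lem:chi}(i).
\end{proof}

\begin{prop}\label{prop:sound}
If $w\ne1$, then there is an $l$ such that $\D$ contains an induced path of length
$l$ and $\Sigma$ has a run of length at most $3l+32$.
\end{prop}
\begin{proof}
Conjugate the solution so that $U^*$ is cyclically minimal. Put $Y=\alpha(U^*)$,
and let $Y_1,\dots,Y_r$ be the components of the full subgraph of $\D$ on $Y$. By
\eqref{eq:closure}, (E4) and (F5),
\[
u_s,u_e\in G(Y_1)\times\dots\times G(Y_r),\qquad
g\in G(Y_1)\times\dots\times G(Y_r)\times G(\lk Y).
\]
Since $[u_s^{\,g},u_e]\ne1$, there is a factor $G(Y_i)$ in which both $u_s$ and
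$u_e$ have non-trivial components. By Lemma \ref{lem:supp}(ii), $Y_i$ meets both
$\supp(u_s)$ and $\supp(u_e)$. Let $v_0,\dots,v_l$ be a shortest path of $\D$
within $Y_i$ from the first of these sets to the second. It is an induced path.

We have $Y\subseteq\supp(y_Q)$. By Lemma \ref{lem:loc} and \eqref{eq:ends}, each
$v_i$ is located at some vertex $q_i$, and
\[
d(q_0,s)\le4,\qquad d(q_i,q_{i+1})\le3,\qquad d(q_l,e)\le4.
\]
Let $i_1$ be the least index with $d(q_{i_1},e)\le13$, and let $i_0$ be the
greatest index below $i_1$ with $d(q_{i_0},s)\le13$. As $d(s,e)>100$, the interval
$I=\{i_0+1,\dots,i_1-1\}$ is non-empty.

Let $i\in I$ and $R=B(q_i,13)$. Then $s,e\notin R$, so $U^*_R=U_R^2$. The word $U^*$
is a product of six layers and $v_i\in\supp(U^*)$. By Lemma \ref{lem:cone},
$v_i\in\supp(U_R^2)=\supp(U_R)$. A second application of that lemma gives
$v_i\in\supp(U)$. Hence $v_i$ is near every vertex of $B(q_i,3)$.

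Whenever $i,i+1\in I$, join $q_i$ to $q_{i+1}$ by a geodesic and give each vertex
$c$ of this geodesic the vector $\nu(v_i,c)$. By Lemma \ref{lem:counter}(iii) the
vectors agree where consecutive geodesics meet. By parts (i) and (ii) of that
lemma the resulting walk satisfies (R1) and (R2). It starts within distance $16$
of $s$ and ends within distance $16$ of $e$. There are no tests or marked edges so
close to $s$ or $e$, so we may extend the walk to $s$ and to $e$ with constant
vectors. The result is a run of length at most $3l+32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K$ and $\Sigma_k$ from Proposition \ref{prop:machine}, and let $\Phi_k$ state
that $E(\Sigma_k)$ implies $w=1$. The unknowns do not depend on $k$. Statement (i)
follows from Proposition \ref{prop:sound}, and statement (ii) from Proposition
\ref{prop:complete}.
\end{proof}

\subsection{Consequences}

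Quasi-identities pass to subgroups, direct products and directed unions. Theorem
\ref{thm:main} therefore applies to other classes as well.

\begin{cor}
Let $\mathcal C$ be a class of groups whose finitely generated subgroups are all
residually partially commutative. If every $L_n$ embeds in a member of
$\mathcal C$, then the universal theory of $\mathcal C$ is undecidable.
\end{cor}

Examples are the class of fundamental groups of compact special cube complexes
\cite{HW}, the partially commutative group of the countable random graph, and
$L_\infty$. In $L_\infty$ the solvability of finite systems of equations with
coefficients is decidable, since one may retract to an $L_n$ containing the
coefficients and apply \cite{DM}. A single inequation makes the problem
undecidable.

\begin{cor}
The set of quasi-identities valid in all partially commutative groups is not
recursively enumerable. Hence the quasivariety generated by these groups has no
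recursively enumerable set of first-order axioms.
\end{cor}
\begin{proof}
The set $K$ is recursively enumerable and not recursive, so its complement is not
recursively enumerable. The consequences of a recursively enumerable set of
axioms are recursively enumerable.
\end{proof}

The centraliser dimension of $G(\G)$ is finite and can be computed from $\G$
\cite[Theorem 4.1]{DKR}. The centraliser dimension needed to solve a system admits
no computable bound.

\begin{cor}
For every computable function $f$ there is a $k\in K$ such that each partially
commutative group in which $\Phi_k$ fails has both dimension and centraliser
dimension greater than $f(k)$.
\end{cor}
\begin{proof}
Let $v_0,\dots,v_l$ be an induced path in $\D$. Its vertices of even index commute,
so the dimension exceeds $l/2$. For $i<l$ the element $v_{i+1}$ lies in
$C(v_0,\dots,v_{i-1})$ but not in $C(v_0,\dots,v_i)$, so the centraliser dimension
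is at least $l$. If the corollary were false then, by Proposition
\ref{prop:sound}, $\Sigma_k$ would have a run of length at most $6f(k)+32$ for
every $k\in K$. The existence of such a run can be checked, so $K$ would be
recursive.
\end{proof}

The right-angled Coxeter group $W(\G)$ is the quotient of $G(\G)$ obtained by
making the generators involutions.

\begin{cor}
The universal theory of the class of right-angled Coxeter groups is undecidable.
\end{cor}
\begin{proof}
Add to $E(\Sigma_k)$ new unknowns and equations stating that $g$ and all the $a_q$
and $b_q$ are squares. We show that the new system has a solution with $w\ne1$ in
some $W(\G)$ if and only if $k\in K$.

Let $k\in K$. Embed $L_n$ in the corresponding graph product of infinite dihedral
groups $\la s_i,s_i'\ra$ by $x_i\mapsto(s_is_i')^2$. The target is a right-angled
Coxeter group. The solution of Proposition \ref{prop:complete} maps to a solution
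of the new system, since $g$ is a square and $a_q,b_q$ are products of commuting
generators.

For the converse let $\hat G=G(\G)\rtimes(\ZZ/2)^X$, where the generator $\iota_v$
inverts $v$ and fixes the other vertices. As in \cite{DJ}, the map
$v\mapsto v\iota_v$ embeds $W(\G)$ in $\hat G$, because a reduced word of $W(\G)$
gives a reduced word of $G(\G)$ followed by an element of $(\ZZ/2)^X$. Squares in
$\hat G$ lie in $G=G(\G)$. So we obtain a solution of $E(\Sigma_k)$ with $w\neq1$ in
which only $z_1$ and $z_2$ may lie outside $G$.

The elements $z_j$ enter the proof of Proposition \ref{prop:sound} only through
Lemma \ref{lem:counter}. Extend each $\pi_R$ to $\hat G$ by the identity on
$(\ZZ/2)^X$, and replace the right-hand side of \eqref{eq:nu} by
$\frac12\chi_v^{\pi_R(U)}(\zeta(c,R)^2)$. Since $\zeta(c,R)$ commutes with
$\pi_R(U)$, the proof of the lemma goes through, with $(U^{-m}z_j)^2$ in place of
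$U^{-m}z_j$ in part (ii). Hence $\Sigma_k$ has a run and $k\in K$.
\end{proof}

\section{Groups of Bounded Dimension}

In this section we show that a bound on the dimension restores decidability. A
\emph{homomorphism} of graphs is a map of vertices which sends edges to edges.

\begin{thm}\label{thm:dec}
There is an algorithm which, given $d$ and a universal sentence, decides whether
the sentence holds in all partially commutative groups of dimension at most $d$.

More generally, let $\mathcal K$ be a recursive class of finite graphs which
contains every finite graph admitting a homomorphism to one of its members. Then
the universal theory of $\{G(\G):\G\in\mathcal K\}$ is decidable if and only if
$\mathcal K$ is not the class of all finite graphs.
\end{thm}

We deduce this from a factorisation theorem.

\begin{thm}\label{thm:factor}
From a finite presentation of a group $H$ one can compute an integer $n$ with the
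following property. Every homomorphism $H\to G(\G)$ factors through a group
$G(\Lambda)$, where $\Lambda$ is a finite graph which admits a homomorphism to $\G$
and has no independent set of more than $n$ vertices. If $G(\G)$ has dimension at
most $d$, then $G(\Lambda)$ has dimension at most $d$ and rank less than
$\binom{n+d}{d}$.
\end{thm}

\begin{proof}[Derivation of Theorem \ref{thm:dec} from Theorem \ref{thm:factor}]
The negation of a universal sentence is a finite disjunction of statements, each
asserting that a finite system $r_i(\bar x)=1$, $w_j(\bar x)\ne1$ has a solution. A
solution in $G(\G)$ is a homomorphism from $H=\la\bar x\mid r_i\ra$ which kills no
$w_j$. If it factors through $G(\Lambda)$, then the system has a solution in
$G(\Lambda)$. So it suffices to examine the finitely many groups of dimension at
most $d$ and rank less than $\binom{n+d}{d}$, and the algorithm of \cite{DM} does
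this.

If $\mathcal K$ omits a graph with $d+1$ vertices, then no member of $\mathcal K$
has a clique of size $d+1$. The same argument applies, since $\G\in\mathcal K$
implies $\Lambda\in\mathcal K$. If $\mathcal K$ omits no graph, apply Theorem
\ref{thm:main}.
\end{proof}

The proof of Theorem \ref{thm:factor} uses the tracks of Dunwoody \cite{D}. Beeker
and Lazarovich \cite{BL,BL2} bound the number of parallelism classes of tracks
arising from actions on cube complexes of bounded dimension. To obtain a
factorisation we must also gather each class into a single generator without
creating new crossings. We do this by a discrete version of least area position;
compare \cite{JR}.

\subsection{Tracks}

From the presentation construct a finite connected simplicial $2$-complex $\Omega$
with fundamental group $H$, in which every edge lies in a triangle. A \emph{track}
is a connected subset of $\Omega$ which misses the vertices, meets each edge in
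finitely many points, and meets each triangle in disjoint arcs joining distinct
sides, with exactly one arc ending at each of its points on the boundary of that
triangle. The \emph{weight} $\wt(t)$ of a track $t$ records the number of its points
on each edge.

A disjoint union of tracks is determined, up to an isotopy preserving the
simplices, by its total weight. If $t$ is two-sided, then the union of weight
$a\cdot\wt(t)$ consists of $a$ parallel copies of $t$. Call tracks
\emph{equivalent} if they have equal weights. Let $n$ be the number of vertices of
$\Omega$, plus the number of triangles, plus $2\dim H^1(\Omega;\ZZ/2)$. By
\cite[Theorem 2.2]{D}, among more than $n$ disjoint tracks there are two which are
parallel, and hence equivalent.

Let $\phi:H\to G(\G)$ be given. After the choice of a maximal tree, each oriented
edge of $\Omega$ represents an element of $H$. Write a shortest word for its image
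along the edge, marking one point for each letter. The boundary word of each
triangle is trivial, so its letters can be matched as in (F6). No matched pair lies
on one side, since an innermost such pair could be cancelled. Join matched points
by straight arcs.

Consider the abstract graph formed by the marked points and these arcs. All the
letters of one component involve the same generator, its \emph{label}. By (F6) no
two arcs of a component cross, so each component is a track. The exponents of the
letters co-orient it, so it is two-sided. From now on ``track'' refers to these
components. Two tracks which cross have distinct commuting labels.

We now give each marked point $p$ a new position $h(p)$ on its edge, all edges
having length $1$. Let $\sigma$ be a triangle containing the edge of $p$. The arc of
$\sigma$ starting at $p$ cuts off a corner $u$ and ends at a point $p_\sigma$. Let
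$h_\sigma(p)$ be the point on the edge of $p$ whose distance from $u$ is one third
of the distance from $u$ to $h(p_\sigma)$. We require that
\begin{equation}\label{eq:mean}
h(p)\text{ is the mean of the points }h_\sigma(p),
\end{equation}
taken over all such $\sigma$. These equations describe a fixed point of a
contraction, with ratio $1/3$, of a finite product of closed intervals. So they have
a unique solution. The equations for one track involve no other track. Hence
corresponding points of equivalent tracks receive the same position.

\begin{lem}\label{lem:straight}
Let $t$ and $t'$ be tracks which are equal or do not cross, and let $p\in t$ precede
$p'\in t'$ on an oriented edge. Then $h(p)\le h(p')$. If $h(p)=h(p')$ then $t$ and
$t'$ are equivalent.
\end{lem}
\begin{proof}
For each such pair of points put $\delta(p,p')=h(p')-h(p)$, measured in the
direction from $p$ to $p'$. Let $\sigma$ be a triangle containing their edge. The
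arcs of $\sigma$ starting at $p$ and $p'$ do not cross, so there are two cases. If
they cut off the same corner, then $p_\sigma,p'_\sigma$ is again such a pair, and
\[
h_\sigma(p')-h_\sigma(p)=\tfrac13\,\delta(p_\sigma,p'_\sigma).
\]
Otherwise the arc from $p$ cuts off the initial vertex of the edge and the arc from
$p'$ cuts off the terminal vertex. Then $h_\sigma(p')-h_\sigma(p)\ge1/3$. By
\eqref{eq:mean}, the least value $\delta_0$ of $\delta$ satisfies
$\delta_0\ge\min(\delta_0/3,1/3)$, so $\delta_0\ge0$. Moreover, if $\delta(p,p')=0$
then, for every $\sigma$, the first case holds and $\delta(p_\sigma,p'_\sigma)=0$.

Suppose that $h(p)=h(p')$ and $t\ne t'$. Divide the marked points of $t\cup t'$ into
\emph{clusters}, each consisting of all the points on one edge with a given new
position. By the previous paragraph, the arcs of any triangle match clusters with
clusters bijectively. Let the cluster of $p$ contain $a$ points of $t$ and $a'$
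points of $t'$, so $a,a'\ge1$. As both tracks are connected, every cluster has these
same numbers. Thus $a'\wt(t)=a\wt(t')$, and $a'$ parallel copies of $t$ are isotopic
to $a$ parallel copies of $t'$. Counting components gives $a=a'$.
\end{proof}

\subsection{The Factorisation}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Fix an orientation of each edge and a linear order on the equivalence classes of
tracks. The \emph{index} of a marked point is its rank among the points of its own
track on its edge. Reorder the marked points of each edge first by new position,
then by class, then by index, and finally by their old order. The points with a
given class and index are now consecutive. We call such a set a \emph{bundle}; it
contains one point of each track in the class.

If two points lie on the same track, or on tracks which did not cross, then their
order is unchanged. When their new positions differ this follows from Lemma
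\ref{lem:straight}. When their new positions agree, the same lemma shows that the
tracks are equivalent. They are then equal or parallel, so points with different
indices were already ordered by index. It follows that the reordering exchanges only
commuting letters, and so the word on each edge still represents the same element of
$G(\G)$.

Choose a representative track in each class $\kappa$, and use its co-orientation for
all tracks of the class. Read any bundle of $\kappa$ in the positive direction. Each
track of $\kappa$ contributes the same letter in every bundle. Two tracks of
$\kappa$ which did not cross are parallel, and so occur in the same order in every
bundle, while two which crossed have commuting labels. Hence all bundles of $\kappa$
spell the same element $g_\kappa\in G(\G)$.

Redraw the representatives by straight arcs, using the new order. Each is still a
track. Let $\Lambda$ be the graph whose vertices are the classes, two classes being
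adjacent if their redrawn representatives cross. If some track of $\kappa$ and some
track of $\kappa'$ did not cross originally, then the relative order of their points
is unchanged. Since bundles are consecutive, $\kappa$ and $\kappa'$ are then not
adjacent. So if $\kappa$ and $\kappa'$ are adjacent, every track of $\kappa$ crossed
every track of $\kappa'$. Consequently $\kappa\mapsto g_\kappa$ defines a homomorphism
$\theta:G(\Lambda)\to G(\G)$, and sending each class to the label of its
representative defines a homomorphism of graphs $\Lambda\to\G$.

On each edge replace every bundle of $\kappa$ by the letter $\kappa^{\pm1}$, according
to its co-orientation. The edges of the maximal tree carry empty words. By (F6), the
boundary word of each triangle is trivial in $G(\Lambda)$. We thus obtain a
homomorphism $\psi:H\to G(\Lambda)$, and $\theta\psi=\phi$.

An independent set of $\Lambda$ gives disjoint, pairwise inequivalent tracks, so it has
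at most $n$ elements. A clique of $\Lambda$ maps injectively to a clique of $\G$. The
bound on the rank is now the Erd\H{o}s--Szekeres bound
$R(d+1,n+1)\le\binom{n+d}{d}$ for Ramsey numbers.
\end{proof}

If $\phi$ is injective then so is $\psi$, and we obtain the following.

\begin{cor}
If a finitely presented group embeds in a partially commutative group of dimension at
most $d$, then it embeds in one of dimension at most $d$ and rank less than
$\binom{n+d}{d}$, where $n$ is computable from its presentation.
\end{cor}

\end{document}
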